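\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\FPS}{FPS}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\PB}{PB}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}

\title{A short proof of the filtered Kapranov--Schechtman equivalence}
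\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ma's theorem that the filtrations of a primitive
bialgebra correspond to those of its factorizable perverse sheaf, with
isomorphic spectral sequences. We filter the Cousin complex of
Kapranov--Schechtman directly, and show by induction on the degree that every
filtration of the sheaf arises in this way. This removes the need for perverse
sheaves over $k[t]$, for derived tensor products, and for an extension of the
Kapranov--Schechtman theorem to a non-exact tensor product.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and background}
Many counting problems over function fields come down to the cohomology of
Hurwitz spaces \cite{EVW16}. This cohomology was expressed in terms of quantum
shuffle algebras in \cite{ETW17}, and \cite{KS20} explained that formula by an
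equivalence between bialgebras and perverse sheaves on the symmetric powers of
$\C$. Ma \cite{Ma26} used the equivalence to study weights. The weight
filtration is defined on the sheaves, so moving it to the algebra requires a
filtered version of the equivalence. That version is the central theorem of
\cite{Ma26}, and our aim is to prove it more simply. We do not revisit its
applications to Hurwitz spaces.

\subsection{Equivalence of filtrations}
Throughout, $k$ is a field of characteristic zero and $\cV$ is a $k$-linear
braided monoidal abelian category whose tensor product is bi-exact. We write $R$
for the braiding, and also write $k$ for the unit object. The categories
$\PB(\cV)$ of primitive bialgebras and $\FPS(\cV)$ of factorizable perverse
sheaves are recalled in Section \ref{sec: prelim}, along with their filtrations.

\begin{theorem}[{\cite[Theorem 3.3.1]{KS20}}]\label{thm: KS}
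The Cousin complexes of a primitive bialgebra define an equivalence of
categories $L\colon \PB(\cV)\to\FPS(\cV)$.
\end{theorem}

We prove the following refinement. It is \cite[Theorem 1.5]{Ma26} when the
objects of $\cV$ are $k$-vector spaces, an assumption that we will not need.

\begin{theorem}\label{thm: main}
Let $A\in\PB(\cV)$ and $\cF=L(A)$.
\begin{enumerate}[(a)]
\item There is a bijection
\[
\{\text{filtrations of }A\}\xrightarrow{\ \sim\ }\{\text{filtrations of }\cF\}.
\]
A morphism $f$ in $\PB(\cV)$ preserves given filtrations if and only if $L(f)$
preserves the corresponding ones. Thus $L$ lifts to an equivalence between the
categories of filtered objects.
\item For corresponding filtrations and every $n$, the spectral sequences
\[
R\Gamma^j\cF_n^{gr}\Rightarrow R\Gamma^j\cF_n
\qquad\text{and}\qquad
\Tor^{A^{gr}}_{-j,n}(k,k)\Rightarrow\Tor^A_{-j,n}(k,k)
\]
are isomorphic.
\end{enumerate}
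\end{theorem}

The proof rests on two observations. First, a filtration of $A$ filters the
Cousin complex stalk by stalk, and the associated graded is the Cousin complex
of $A^{gr}$. Since $A^{gr}$ is again a primitive bialgebra in $\cV$, the graded
pieces are already known to be perverse. This gives the map in (a), and (b)
follows by looking at the stalk at the origin.

Second, once the filtrations are fixed in degrees less than $n$, the choice left
in degree $n$ is the same on both sides. On the algebra side, the $s$-th step
must be a subobject $M\subseteq A_n$ with
\[
\mu(F_sS)\subseteq M\subseteq\Delta^{-1}(F_sS),
\qquad\text{where }S=\bigoplus_{\substack{p+q=n\\ p,q>0}}A_p\otimes A_q.
\]
On the sheaf side, factorization determines the $s$-th step away from the small
diagonal. Lemma \ref{lem: diagonal} shows, by computing two Hom groups, that any
extension across the diagonal is given by such an $M$.

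\subsection{Comparing proofs}
The proof in \cite[Section 3]{Ma26} replaces filtered objects by graded
$k[t]$-modules. Their tensor product is not exact, so Theorem \ref{thm: KS} does
not apply, and its proof has to be adapted in both directions using derived
tensor products and a freeness hypothesis. The resulting sheaves over $k[t]$ are
then compared with filtered sheaves by means of flat resolutions, vanishing
cycles and the Deligne tensor product of categories. None of these steps occurs
here. We stay inside $\cV$ and quote the unfiltered construction of \cite{KS20}
as it stands (Proposition \ref{prop: KS}). No result of \cite{Ma26} is used.

Several of our tools come from earlier work. Inducting on $n$ by splitting off
the diagonal, and reading the top cohomology of the stalk as a cokernel of
multiplication, both appear in \cite[Propositions 4.1 and 5.1]{Ma26}. There they
identify particular filtrations after the theorem has been proved; we use them
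to prove the theorem itself. The functor $\Phi$ of Section \ref{sec: recover} is
the cohomology with support in a real skeleton used in \cite{KS20}. Lemma
\ref{lem: diagonal} is an instance of gluing along a closed stratum, as in
\cite[Section 1.4]{BBD} and \cite{MV86}. Truncations by degree of bialgebras and
of factorizable sheaves are studied in \cite{CER24,CER25}. Finally,
\cite{KS21} gives a quiver description of all perverse sheaves on $\Sym^n(\C)$
for the diagonal stratification, which is applied to braided bialgebras in
\cite{Pre26}. That description depends on a further classification theorem, and
we do not use it.

\section{Preliminaries}\label{sec: prelim}

A filtration of an object or complex $M$ is always increasing, indexed by $\Z$
and finite: $F_sM=0$ for $s\ll0$ and $F_sM=M$ for $s\gg0$. We put
$\Gr_sM=F_sM/F_{s-1}M$ and $M^{gr}=\bigoplus_s\Gr_sM$. Tensor products carry the
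\emph{product filtration}
\[
F_s(M\otimes N)=\sum_{u+v=s}F_uM\otimes F_vN.
\]
The braiding and its inverse preserve it by naturality, and bi-exactness gives
$(M\otimes N)^{gr}=M^{gr}\otimes N^{gr}$, compatibly with the braiding.

\subsection{Primitive bialgebras}
A \emph{primitive bialgebra} is a graded bialgebra $A=\bigoplus_{n\ge0}A_n$ in
$\cV$ with $A_0=k$. The components $\mu_{p,q}\colon A_p\otimes A_q\to A_{p+q}$
and $\Delta_{p,q}\colon A_{p+q}\to A_p\otimes A_q$ are identities if $p$ or $q$
is zero. For $p+q=p'+q'$, the bialgebra axiom reads
\begin{equation}\label{eqn: bialgebra}
\Delta_{p',q'}\,\mu_{p,q}=\sum(\mu_{a,c}\otimes\mu_{b,d})
(\id\otimes R\otimes\id)(\Delta_{a,b}\otimes\Delta_{c,d}),
\end{equation}
summed over $a+b=p$, $c+d=q$, $a+c=p'$ and $b+d=q'$.

For a composition $\lambda=(\lambda_1,\dots,\lambda_r)$ of $n$ into positive
parts, put $A_\lambda=A_{\lambda_1}\otimes\dots\otimes A_{\lambda_r}$. The
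\emph{bar-complex} $B_n(A)$ is the sum of these objects, with $A_\lambda$ in
degree $-r$. Its differential is the signed sum of the multiplications of
adjacent factors, and $H^jB_n(A)=\Tor^A_{-j,n}(k,k)$.

\begin{definition}\label{def: PB}
A \emph{filtration of $A$} is a filtration of each $A_n$, with $A_0$
concentrated in filtration degree $0$, such that all $\mu_{p,q}$ and
$\Delta_{p,q}$ preserve filtrations.
\end{definition}

This is \cite[Definition 3.2]{Ma26}. The induced maps make $A^{gr}$ a primitive
bialgebra in $\cV$.

\subsection{Factorizable perverse sheaves}
Let $X_n=\Sym^n(\C)$ be the space of effective divisors of degree $n$ on $\C$,
stratified by multiplicities. Sheaves take values in $\cV$, as in
\cite[Section 1.4]{KS20}, and perverse sheaves are always constructible for this
stratification. Perverse sheaves are closed under extensions and direct summands
in the derived category. A short exact sequence of complexes, all three of which
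are perverse, is a short exact sequence of perverse sheaves
\cite[Section 1.3]{BBD}.

For $n\ge1$, let $i\colon D\hookrightarrow X_n$ be the diagonal
$\{n\cdot z: z\in\C\}$. It is a closed stratum isomorphic to $\C$. Hence the
perverse sheaves supported on $D$ are the $i_*W[1]$, where $W\in\cV$ is regarded
as a constant sheaf.

A \emph{factorizable perverse sheaf} \cite[Definition 3.2.5]{KS20} is a sequence
of perverse sheaves $\cF_n$ on $X_n$, with $\cF_0=k$, together with isomorphisms
\begin{equation}\label{eqn: factorization}
\cF_{n_1}\boxtimes\dots\boxtimes\cF_{n_m}\xrightarrow{\ \sim\ }\cF_n
\qquad\text{over}\quad
\Sym^{n_1}(U_1)\times\dots\times\Sym^{n_m}(U_m)\subseteq X_n.
\end{equation}
Here $n=n_1+\dots+n_m$, and $U_1,\dots,U_m$ are disjoint open disks in the unit
disk. The exterior products for different positions of the disks are identified
through the braiding, and the isomorphisms are compatible with composition of
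little disks. In particular, shrinking the disks replaces
\eqref{eqn: factorization} by its restriction.

\begin{definition}\label{def: FPS}
A \emph{filtration of $\cF$} is a filtration of each $\cF_n$ by perverse
subsheaves, with $\cF_0$ concentrated in filtration degree $0$, such that each
isomorphism \eqref{eqn: factorization} identifies the product filtration with
the filtration of $\cF_n$.
\end{definition}

Since the filtrations are finite, it is equivalent to ask that
\eqref{eqn: factorization} preserve filtrations and induce isomorphisms on
graded pieces. This is the condition that $\cF^{gr}$ be factorizable in
\cite[Definition 3.4 and (4.1)]{Ma26}.

\begin{lemma}\label{lem: strata}\leavevmode
\begin{enumerate}[(a)]
\item For each $m$, it suffices to check Definition \ref{def: FPS} for one
$m$-tuple of disks.
\item Two filtrations of $\cF$ that agree in degrees less than $n$ agree on
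$X_n\setminus D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two perverse subsheaves $P,P'$ differ exactly on the support of
$(P+P')/(P\cap P')$, which is a union of strata. If we shrink the disks, the
smaller product still meets every stratum of the larger one, so the condition
holds for one if and only if it holds for the other. The configuration space of
$m$ ordered points in a disk is connected, so any two $m$-tuples are joined by a
chain of shrinkings and enlargements. This proves (a). In (b), the filtrations
agree on $\Sym^p(U_1)\times\Sym^{n-p}(U_2)$ for $0<p<n$, and every stratum other
than $D$ meets one of these open sets.
\end{proof}

\subsection{Cousin complexes}
We recall the functor $L$ from \cite[Section 4]{KS20}. For a composition
$\alpha=(\alpha_1,\dots,\alpha_r)$ of $n\ge1$, let
$j_\alpha\colon Y_\alpha\hookrightarrow X_n$ be the set of divisors that occupy
exactly $r$ horizontal lines, with total multiplicities
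$\alpha_1,\dots,\alpha_r$ in order of height. Reading the multiplicities of such
a divisor line by line gives a composition $\lambda$ refining $\alpha$. Let
$\tilde\cE^\alpha(A)$ be the sheaf on $Y_\alpha$ with stalk $A_\lambda$ at this
divisor. Its generalization maps, from a stalk to the nearby stalks, apply
$\Delta$ when a point splits.

Put $\cE^\alpha(A)=j_{\alpha*}\tilde\cE^\alpha(A)$. Its stalk at a divisor has
one summand $A_\lambda$ for each way of distributing the multiplicities among
$r$ nearby lines with totals $\alpha$. The \emph{Cousin complex} is
\[
\cE_n(A)=\Bigl\{\cE^{(1,\dots,1)}(A)\to\dots\to
\bigoplus_{\substack{p+q=n\\p,q>0}}\cE^{(p,q)}(A)\to\cE^{(n)}(A)\Bigr\},
\]
with $\cE^\alpha(A)$ in degree $-r$. Up to sign, each component of the
differential merges two adjacent lines, by braiding the factors into their new
order and multiplying those that collide. One sets $\cE_0(A)=k$ and
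$L(A)=(\cE_n(A))_n$. For a morphism $f$, the map $L(f)$ applies $f$ to each
tensor factor.

We need the following facts. The first two are \cite[Proposition 4.2.17 and
Corollary 4.1.13]{KS20}, and the others record the construction.

\begin{proposition}[{\cite[Section 4]{KS20}}]\label{prop: KS}
Let $A\in\PB(\cV)$.
\begin{enumerate}[(a)]
\item The complex $\cE_n(A)$ is perverse.
\item The higher direct images vanish:
$\cE^\alpha(A)=Rj_{\alpha*}\tilde\cE^\alpha(A)$.
\item The sheaves $\cE^\alpha(A)$ are constant on the cells of a fixed cell
decomposition, with stalks finite direct sums of objects $A_\lambda$. The
generalization maps and differentials are built from $\mu$, $\Delta$ and
$R^{\pm1}$ by signed sums, composition and tensor product, using formulas
independent of $A$.
\item The restriction $i^*\cE_n(A)$ is the constant complex $B_n(A)$. The
summand $A_n$, that is $\lambda=(n)$, occurs only in $\cE^{(n)}(A)$ and only
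over $D$.
\item For disks in disjoint horizontal strips, taken in order of height,
\eqref{eqn: factorization} is an isomorphism of complexes. On stalks it
concatenates tensor factors, up to sign.
\end{enumerate}
\end{proposition}

\begin{example}
Up to translation, $X_2$ is the plane with coordinate $w=(z_1-z_2)^2$. The
diagonal is $w=0$, the set $Y_{(2)}$ is the ray $w\ge0$, and $Y_{(1,1)}$ is the
slit plane. The stalk of $\cE_2(A)$ at $w=0$ is
$\mu\colon A_1^{\otimes2}\to A_2$. At $w>0$ it is
$(\id,R)\colon A_1^{\otimes2}\oplus A_1^{\otimes2}\to A_1^{\otimes2}$, with one
summand for each side of the slit. The differential is a map of sheaves because
$\Delta_{1,1}\mu_{1,1}=\id+R$.
\end{example}

\section{Equivalence of filtrations}

In this section we prove Theorem \ref{thm: main}. We first construct the map on
filtrations and a left inverse. We then describe the passage to degree $n$ on
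each side, which gives surjectivity.

\subsection{Filtering the Cousin complex}
Suppose that $A$ is filtered. In each stalk of $\cE_n(A)$, replace every summand
$A_\lambda$ by $F_sA_\lambda$. By Proposition \ref{prop: KS}(c), this defines
subcomplexes $F_s\cE_n(A)$, and
\begin{equation}\label{eqn: gr}
\bigoplus_s\Gr_s\cE_n(A)=\cE_n(A^{gr}).
\end{equation}

\begin{proposition}\label{prop: forward}
The subcomplexes $F_s\cE_n(A)$ form a filtration of $L(A)$.
\end{proposition}

\begin{proof}
The right side of \eqref{eqn: gr} is perverse by Proposition \ref{prop: KS}(a).
Hence so are its summands $\Gr_s\cE_n(A)$ and their iterated extensions
$F_t\cE_n(A)/F_s\cE_n(A)$. The $F_s\cE_n(A)$ therefore form a finite chain of
perverse subsheaves.

By Lemma \ref{lem: strata}(a), we may check factorization for disks as in
Proposition \ref{prop: KS}(e). There, concatenation identifies $F_s\cE_n(A)$
with the sum of subcomplexes
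\[
K_s=\sum_{s_1+\dots+s_m=s}
F_{s_1}\cE_{n_1}(A)\boxtimes\dots\boxtimes F_{s_m}\cE_{n_m}(A).
\]
This is also their sum as perverse subsheaves, by induction on $s$. Indeed,
$K_s/K_{s-1}$ is the direct sum of the products
$\Gr_{s_1}\boxtimes\dots\boxtimes\Gr_{s_m}$, and each of these is a perverse
quotient of the corresponding term of the sum.
\end{proof}

\subsection{Recovering the filtration}\label{sec: recover}
Let $n\ge1$ and write $h=j_{(n)}$. This is a closed embedding, and its image
contains $D$. Define a functor from the derived category of sheaves on $X_n$ to
$\cV$ by
\[
\Phi(K)=\mathcal H^{-1}(h^!K)_0,
\]
where the subscript denotes the stalk at the origin $n\cdot0$.

\begin{lemma}\label{lem: top term}
Suppose that $A$ is filtered. Let $K$ be a complex in degrees $\le-1$ whose last
term $K^{-1}$ is supported on $Y_{(n)}$, and whose other terms are those of
$F_s\cE_n(A)$ or those of $\cE_n(A)/F_s\cE_n(A)$. Then $K^{-1}[1]\to K$ becomes
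an isomorphism after applying $h^!$ or $i^!$. In particular,
$\Phi(K)=(K^{-1})_0$.
\end{lemma}

\begin{proof}
For $\alpha\ne(n)$, the set $Y_\alpha$ is disjoint from $Y_{(n)}$, so
$h^!Rj_{\alpha*}=0$. Thus $h^!$ kills $\cE^\alpha(A^{gr})$ by Proposition
\ref{prop: KS}(b). By \eqref{eqn: gr}, the terms of $K$ in degrees below $-1$
are iterated extensions of summands of these sheaves, so $h^!$ kills them too.
The same holds for $i^!$, since $i$ factors through $h$.
\end{proof}

These identifications are natural for chain maps. For a filtration of $A$ and
for a morphism $f$, we therefore get
\begin{equation}\label{eqn: inverse}
\Phi\bigl(F_s\cE_n(A)\hookrightarrow\cE_n(A)\bigr)
=\bigl(F_sA_n\hookrightarrow A_n\bigr),
\qquad \Phi(L(f)_n)=f_n.
\end{equation}

\subsection{Extending filtrations of primitive bialgebras}
Fix $n\ge1$. A \emph{filtration of $A$ below degree $n$} consists of filtrations
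of $A_0,\dots,A_{n-1}$ that satisfy Definition \ref{def: PB} for $p+q<n$. It
filters $A_\lambda$ for every composition $\lambda\ne(n)$ of $n$, and so it
filters
\[
S=\bigoplus_{\substack{p+q=n\\p,q>0}}A_p\otimes A_q.
\]
Let $\mu\colon S\to A_n$ and $\Delta\colon A_n\to S$ have components $\mu_{p,q}$
and $\Delta_{p,q}$, and put
\[
I_s=\mu(F_sS),\qquad J_s=\Delta^{-1}(F_sS).
\]
By definition, adding a filtration of $A_n$ gives a filtration below degree
$n+1$ if and only if
\begin{equation}\label{eqn: interval}
I_s\subseteq F_sA_n\subseteq J_s\qquad\text{for all }s.
\end{equation}

\begin{lemma}\label{lem: extend}
For any given $s$, a filtration of $A$ below degree $n$ extends to a filtration
of $A$ with $F_sA_n=I_s$.
\end{lemma}

\begin{proof}
The components of $\Delta\mu\colon S\to S$ are given by \eqref{eqn: bialgebra}
with $p,q,p',q'<n$, so they preserve filtrations. Hence $I_t\subseteq J_t$ for
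all $t$. Choose $u>s$ with $F_uS=S$. Set $F_tA_n=I_t$ for $t<u$, and
$F_tA_n=J_t=A_n$ for $t\ge u$. This is a finite filtration satisfying
\eqref{eqn: interval}. Now repeat in degrees $n+1,n+2,\dots$.
\end{proof}

\subsection{Extending perverse subsheaves across the diagonal}
Keep the filtration below degree $n$ and fix $s$. For
$I_s\subseteq M\subseteq J_s$, define $\cE_{n,s}(M)\subseteq\cE_n(A)$ on stalks
by replacing $A_n$ with $M$, and every other $A_\lambda$ with $F_sA_\lambda$.

For the filtration supplied by Lemma \ref{lem: extend}, we have
$\cE_{n,s}(I_s)=F_s\cE_n(A)$. We call this complex $N$. It is a perverse
subsheaf of $\cE_n(A)$ by Proposition \ref{prop: forward}, so $Q=\cE_n(A)/N$ is
perverse as well.

The sheaf $Q^{-1}$ has stalk $A_n/I_s$ along $D$. Its generalization maps out of
$D$ are the iterated comultiplications $A_n/I_s\to A_\lambda/F_sA_\lambda$ for
$\lambda\ne(n)$. Each of them factors through one for which $\lambda$ has two
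parts, so their common kernel is $J_s/I_s$. In other words,
\begin{equation}\label{eqn: support}
i_*(J_s/I_s)\text{ is the largest subsheaf of }Q^{-1}\text{ supported on }D.
\end{equation}
In particular, $i_*(M/I_s)[1]$ is a subcomplex of $Q$. By Proposition
\ref{prop: KS}(d), its preimage is $\cE_{n,s}(M)$, which is therefore a
subcomplex of $\cE_n(A)$.

\begin{lemma}\label{lem: diagonal}
Let $P\subseteq\cE_n(A)$ be a perverse subsheaf that agrees with $N$ on
$X_n\setminus D$. Then $P=\cE_{n,s}(M)$ for some $I_s\subseteq M\subseteq J_s$,
and $M=\Phi(P)$ as a subobject of $A_n$.
\end{lemma}

\begin{proof}
We first show that $N\subseteq P$. By Proposition \ref{prop: KS}(d), $i^*N$ is
the constant complex $F_sB_n(A)$. It ends with the surjection $F_sS\to I_s$, so
its cohomology lies in degrees $\le-2$. For every $W\in\cV$ we get
\[
\Hom(N,i_*W[1])=\Hom(i^*N,W[1])=0.
\]
Thus $N$ has no nonzero perverse quotient supported on $D$. Its image in
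$\cE_n(A)/P$ is supported on $D$, so this image is zero.

Now $P/N$ is a perverse subsheaf of $Q$ supported on $D$, say $P/N=i_*W[1]$. By
adjunction and Lemma \ref{lem: top term} for $i^!$, followed by
\eqref{eqn: support}, we have
\[
\Hom(i_*W[1],Q)=\Hom(i_*W,Q^{-1})=\Hom(W,J_s/I_s).
\]
So the inclusion of $P/N$ is the chain map given by a morphism $W\to J_s/I_s$.
This morphism is injective, because its kernel gives a perverse subsheaf of
$P/N$ that maps to zero in $Q$. Write its image as $M/I_s$.

The complex $\cE_{n,s}(M)$ is an extension of $i_*(M/I_s)[1]$ by $N$, so it is
perverse. Its map to $\cE_n(A)$ is the identity on $N$, and modulo $N$ it is an
isomorphism onto $P/N$. Hence it is an isomorphism onto $P$. Finally,
$\Phi(\cE_{n,s}(M))=M$ by Lemma \ref{lem: top term}.
\end{proof}

\subsection{Proof of equivalence}
It remains to run the induction.

\begin{proof}[Proof of Theorem \ref{thm: main}(a)]
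Proposition \ref{prop: forward} defines the map, and \eqref{eqn: inverse} shows
that it is injective. If $f$ preserves filtrations, then so does $L(f)$ by
construction. The converse follows by applying $\Phi$ and using
\eqref{eqn: inverse}.

For surjectivity, let $G$ be a filtration of $\cF$. Suppose that we have a
filtration $F$ of $A$ below degree $n$ such that $F_s\cE_m(A)=G_s\cF_m$ for all
$s$ and all $m<n$. This condition involves only $A_0,\dots,A_{n-1}$, and for
$n=1$ it holds by the normalization in degree $0$.

Fix $s$ and extend $F$ as in Lemma \ref{lem: extend}. The resulting filtration
of $\cF$ agrees with $G$ in degrees less than $n$. By Lemma
\ref{lem: strata}(b), $G_s\cF_n$ agrees with $\cE_{n,s}(I_s)$ on
$X_n\setminus D$. Lemma \ref{lem: diagonal} now gives
\[
G_s\cF_n=\cE_{n,s}(M_s),\qquad
I_s\subseteq M_s=\Phi(G_s\cF_n)\subseteq J_s.
\]
Since $\Phi$ is an additive functor, the subobjects $M_s$ increase with $s$,
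vanish for $s\ll0$, and equal $A_n$ for $s\gg0$. By \eqref{eqn: interval},
setting $F_sA_n=M_s$ for all $s$ gives a filtration below degree $n+1$. It
satisfies $F_s\cE_n(A)=\cE_{n,s}(M_s)=G_s\cF_n$, which completes the induction.
\end{proof}

\subsection{Spectral sequences}
The second part of the theorem can be read off from the stalk at the origin.

\begin{proof}[Proof of Theorem \ref{thm: main}(b)]
The case $n=0$ is trivial, so let $n\ge1$. Scaling $\C$ preserves the strata and
contracts $X_n$ to the origin. Hence the restriction $R\Gamma(X_n,K)\to K_0$ is
an isomorphism for every perverse sheaf $K$, as in the proof of
\cite[Corollary 3.3.4]{KS20}. Apply this natural map to the short exact
sequences
\[
0\to F_{s-1}\cE_n(A)\to F_s\cE_n(A)\to\Gr_s\cE_n(A)\to0.
\]
By Proposition \ref{prop: KS}(d), it identifies their long exact sequences in
hypercohomology with the long exact cohomology sequences of
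\[
0\to F_{s-1}B_n(A)\to F_sB_n(A)\to\Gr_sB_n(A)\to0.
\]
This is an isomorphism of exact couples, and so of spectral sequences and their
filtered abutments. Since $B_n(A)^{gr}=B_n(A^{gr})$, these are the two spectral
sequences in the statement.
\end{proof}

\begin{remark}
Our bijection is the one in \cite{Ma26}. There, the $s$-th step of the
filtration of $\cF_n$ is the degree $s$ part of the Cousin complex of the Rees
bialgebra $\bigoplus_sF_sA$ over $k[t]$. The degree $s$ part of a tensor product
of Rees modules is the $s$-th step of the product filtration, so this complex is
$F_s\cE_n(A)$.
\end{remark}

\end{document}
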